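\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\ZZ{\mathbb Z}\def\CC{\mathbb C}\def\RR{\mathbb R}
\def\calB{\mathcal B}\def\calC{\mathcal C}\def\calX{\mathcal X}\def\calF{\mathcal F}
\def\g{\mathfrak g}\def\t{\mathfrak t}
\def\DT{{\rm DT}}\def\Sp{{\rm Sp}}\def\tr{{\rm tr}}\def\Ad{{\rm Ad}}
\def\sH{{\sf H}}\def\ii{\sqrt{-1}}

\title[Cluster exponents of periodic braids]{DT transformations of periodic braids, cluster exponents and spectra of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every simple group and every periodic positive braid, we compute the eigenvalues of the linearized DT transformation of the associated cluster variety at its totally positive fixed points. The answer is a closed formula in the slope of the braid and the degrees of the Weyl group. For braids of quasi-homogeneous plane curves it is the Hodge spectrum of the singularity. The proof is uniform. It rests on a rigidity theorem, which also applies to braids that are not periodic: a rotation symmetry of a totally positive closed chain of flags comes from the principal $PGL_2$.
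\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
A.~de Saint Germain and J.-H.~Lu \cite{dSGL} proved that the DT transformation of a cluster ensemble of finite type has one totally positive fixed point, and that its linearization there has the eigenvalues $e^{2\pi\ii d_j/({\bf h}+2)}$. Here the $d_j$ are the degrees of the Weyl group and ${\bf h}$ is the Coxeter number. Their proof solves the fixed point equations type by type. They asked for a uniform proof, and for the corresponding \emph{cluster exponents} of other periodic DT transformations and of other periodic elements of cluster modular groups.

A large family of such transformations comes from braids. L.~Shen and D.~Weng \cite{SW} attach a cluster variety $\calX_\beta$ to each positive braid $\beta$ in the braid group of a simple group $G$, and they show that its DT transformation has finite order when $\beta$ is periodic. Squares of Coxeter elements give the finite types, and torus braids give the Grassmannians. Every regular number of the Weyl group contributes an infinite series. In this paper we determine the cluster exponents for all periodic braids.

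The earlier work known to us concerns powers of Coxeter elements, possibly twisted. Y.~Mizuno \cite{Miz20} conjectured a formula for the exponents of level restricted $Y$-systems and proved it in type $A_1$ at all levels and in type $A_n$ at level $2$. R.~Takenaka \cite{Tak} and de Saint Germain and Lu \cite{dSGL} established further cases at level $2$. S.~Karp \cite{Kar} found the fixed points of the cyclic shift on Grassmannians. Mizuno \cite{Miz26} has recently related rotation fixed points on braid varieties of Coxeter powers to fusion rings.

\subsection{Statements of main results}
Let $G$ be a complex simple group of adjoint type and rank $n$, with root system $\Phi$ and Weyl group $W$. Let $d_1,\dots,d_n$ be the degrees of $W$, and put $m_i=d_i-1$. Let $\Delta$ be the half twist in the braid group of $W$. A positive braid $\beta\ne1$ is \emph{periodic} if some power of $\beta$ is a power of $\Delta^2$. Its \emph{slope} is $\nu=\ell(\beta)/|\Phi|$.

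\begin{definition}\label{d:sp}
The \emph{spectrum} $\Sp(\nu)$ is the multiset consisting of the numbers
\[
\pm\frac{m_i\nu-j}{1+\nu}\qquad(1\le i\le n,\ \ j\in\ZZ,\ \ 1\le j<m_i\nu),
\]
together with one copy of $0$ for each $i$ such that $m_i\nu\in\ZZ$.\hfill$\diamond$
\end{definition}

A point of the positive part $\calX_{\beta,>0}$ is a closed chain of flags of type $\beta\Delta^2$, taken up to $G$. The DT transformation turns the chain through $\Delta$ and applies the opposition involution $*$ (see \S\ref{ss:cluster}). At a fixed point this motion is undone by a unique automorphism of $G$ in the outer class of $*$, which we call the \emph{holonomy}. Let $\rho$ be half the sum of the positive coroots.

\medskip\noindent
{\bf Theorem A.} {\it Let $\beta$ be a periodic positive braid of slope $\nu$. The fixed points of $\DT$ in $\calX_{\beta,>0}$ form a non-empty connected manifold, whose dimension is the number of odd integers in $\Sp(\nu)$. At each of them the holonomy is conjugate to $\Ad\big(e^{\pi\ii\rho/(1+\nu)}\big)\circ *$.}

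\medskip\noindent
{\bf Theorem B.} {\it At each of these fixed points ${\bf b}$,
\[
\det\big(x-d_{\bf b}\DT\big)=\prod_{\lambda\in\Sp(\nu)}\big(x+e^{\pi\ii\lambda}\big).
\]}

By \cite[Theorem C]{dSGL}, the same polynomial is obtained at any positive fixed point on the cluster $K_2$-variety. If $\beta$ is the square of a Coxeter element, then $\nu=2/{\bf h}$, and $\Sp(\nu)$ consists of the numbers $(2m_i-{\bf h})/({\bf h}+2)$. The eigenvalues are then $e^{2\pi\ii d_i/({\bf h}+2)}$, so the theorem of \cite{dSGL} is recovered with no case analysis.

The method also gives the exponents of periodic elements of the cluster modular group for braids that need not be periodic.

\medskip\noindent
{\bf Theorem C.} {\it Let $\delta$ be a positive braid and $N$ an integer. Suppose that either $\delta^q=\Delta^2$ and $N>q$, or $\Delta$ divides $\delta^a$ and $N\ge4a$. Put $\beta=\delta^N\Delta^{-2}$ and $\zeta=e^{2\pi\ii/N}$. Then rotation by $\delta$ has fixed points in $\calX_{\beta,>0}$, and at each of them its linearization has the characteristic polynomial
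\[
\frac{(x^N-1)^{\ell(\delta)}}{(x-1)^n\prod_{\alpha\in\Phi}\big(x-\zeta^{{\rm ht}(\alpha)}\big)} .
\]}

When $\delta$ is a Coxeter element, this rotation is the Zamolodchikov transformation \cite[\S5]{SW}. In that special case, and in simply laced type, the formula is the one conjectured in \cite{Miz20}.

\subsection{Cluster exponents and spectra of singularities}
Theorem B identifies what the degrees of $W$ become outside finite type. Let $f(x,y)$ be $y^r+x^k$ or $y(y^{r-1}+x^k)$, and let $w_x,w_y$ be the weights for which $f$ has weight $1$. The roots in $y$ trace out a periodic positive braid $\beta_f$ on $r$ strands, of slope $k/r$ or $k/(r-1)$ respectively. We normalize the Hodge spectrum of $f$ so that it is symmetric about $0$.

\medskip\noindent
{\bf Corollary D.} {\it The eigenvalues of the linearized DT transformation of $\calX_{\beta_f}$ at a positive fixed point are the numbers $-\exp\big(\pi\ii\,\alpha/(w_x+w_y)\big)$, where $\alpha$ runs through the Hodge spectrum of $f$.}

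\medskip
For $f=y^r+x^k$ this gives the cluster exponents of the Grassmannian ${\rm Gr}(r,r+k)$ with its frozen variables removed.

For general $G$, the numbers $1+\lambda$ with $0<\lambda\in\Sp(\nu)$ are the weights of the base of the homogeneous Hitchin system of slope $\nu$. In physics they are the Coulomb branch dimensions of Argyres--Douglas theories \cite{WX}. Theorem B thus confirms an expectation from that literature, where fixed points of the BPS monodromy are identified with circle fixed points of Hitchin systems \cite{CNV,FN}.

\begin{remark}
Our results do not cover every periodic DT transformation. In particular they say nothing about Keller's periodic systems \cite{Kel} for two Dynkin diagrams of type $D$ or $E$, for which we know no model by flags. We expect the exponents there to be the sums $m_i+m'_j$ modulo ${\bf h}+{\bf h}'$, but we have not proved this.\hfill$\diamond$
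\end{remark}

\subsection{Main steps in the proofs}
We never solve the fixed point equations. A rotation permutes the segments of a closed chain freely, so at a fixed point the tangent space is a multiple of the regular representation minus $\g$ (Proposition \ref{p:trace}). It remains to identify the holonomy, and this is where positivity is used.

We construct a vector field on tuples of flags that commutes with the symmetry and preserves non-negativity. Its flow moves a symmetric chain at once to a symmetric polygon of flags in general position, without changing the holonomy (Proposition \ref{p:smooth}). Symmetric positive polygons form a connected set, which contains the regular polygon on the principal $\mathbb P^1$. So the holonomy is principal. In \S\ref{s:periodic} we write the DT transformation of a periodic braid in terms of such a rotation and evaluate its character.

Flows that push non-negative objects into the positive part are used in \cite{GKL}. The comparison with a Fuchsian point is familiar from Hitchin components of orbifolds \cite{ALS}.

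\subsection{Notational conventions}
Fix a pinning of $G$, with maximal torus $T$, Borel subgroups $B_\pm$, simple root vectors $e_i$, and $x_i(t)=\exp(te_i)$. Let $\g$ and $\t$ be the Lie algebras of $G$ and $T$. Let $U$ be the unipotent radical of $B_+$, and let $\calB$ be the flag variety. Diagram automorphisms act on $G$ through the pinning, and $*$ is the one that acts on $\t$ as $-w_0$.

We write $B\xrightarrow{w}B'$ if $(B,B')$ is $G$-conjugate to $(B_-,w\cdot B_-)$. For $w=w_0$ we call $B$ and $B'$ \emph{opposite}.

The monoid $U_{\ge0}$ is generated by the $x_i(t)$ with $t\ge0$. We use the following facts from \cite{Lus}. The set $U_{\ge0}\cap B_-wB_-$ is parametrized by the products $x_{i_1}(t_1)\cdots x_{i_l}(t_l)$ with all $t_k>0$, for any reduced word of $w$. These cells multiply according to the Demazure product. The cell $U_{>0}$ of $w_0$ has closure $U_{\ge0}$, and it contains $\exp(\sum t_ie_i)$ when all $t_i>0$.

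A braid or an element of $W$ has \emph{full support} if its words contain every letter. We write $\{s\}$ for the fractional part of $s\in\RR$.

\section{Cluster varieties of positive braids}

\subsection{Closed chains and the DT transformation}\label{ss:cluster}
Let $\gamma$ be a positive braid with word $(i_1,\dots,i_l)$. Let $O(\gamma)$ be the variety of chains $B_0\xrightarrow{s_{i_1}}\cdots\xrightarrow{s_{i_l}}B_l$. Up to canonical isomorphism it does not depend on the word, and $O(\gamma\gamma')=O(\gamma)\times_\calB O(\gamma')$; see \cite{Del}. Let $\calC(\gamma)\subset O(\gamma)$ be the subscheme of \emph{closed chains}, defined by $B_0=B_l$.

If $\gamma=\alpha\gamma'$, then moving the base point along $\alpha$ defines the \emph{rotation} $r_\alpha:\calC(\gamma)\to\calC(\gamma'\alpha)$.

Now let $\gamma=\beta\Delta^2$, where $\beta$ has full support and has the word $(i_1,\dots,i_l)$. A closed chain of type $\gamma$ is a chain $B_0\to\dots\to B_l$ of type $\beta$ together with a flag $B_\infty$ opposite to both $B_0$ and $B_l$. So $\calC(\gamma)$ is open in $O(\beta)\times\calB$, and it is smooth of dimension $\ell(\gamma)$. The chains in which $B_\infty$ is opposite to every $B_k$ are the $G$-conjugates of the chains
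\begin{equation}\label{eq:lusztig}
B_\infty=B_+,\qquad B_k=x_{i_1}(t_1)\cdots x_{i_k}(t_k)\cdot B_-,\qquad t_1,\dots,t_l\in\CC^\times .
\end{equation}
Since $\beta$ has full support, $G$ acts freely on this open set, with quotient $(\CC^\times)^l/T$. We call a chain \emph{positive} if it is conjugate to \eqref{eq:lusztig} with all $t_k>0$.

Since $\Delta^{-1}\gamma\Delta=*(\gamma)$, the \emph{half turn} $\sH=*\circ r_\Delta$ is an automorphism of $\calC(\gamma)$. We use the following results of Shen and Weng. For the description of $\DT$ as a rotation, see also \cite[\S8]{CGGLSS}.

\begin{theorem}[{\cite[\S\S3--4]{SW}}]\label{t:SW}
1) The tori $(\CC^\times)^l/T$, for the words of $\beta$, are cluster tori of one cluster Poisson variety $\calX_\beta$. The cluster coordinates are the ratios $t_k/t_{k'}$ for consecutive occurrences of the same letter. Thus $\calX_{\beta,>0}$ is the set of positive chains modulo $G$.

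2) If $\beta=s_i\beta'$, then $r_{s_i}$ induces a cluster isomorphism $\calX_\beta\to\calX_{\beta's_i}$.

3) The variety $\calX_\beta$ has a reddening sequence, and its DT transformation is induced by $\sH$ or by $\sH^{-1}$, according to conventions.
\end{theorem}

Our statements do not change when $\DT$ is replaced by its inverse, so we take $\DT=\sH$. Diagram automorphisms induce cluster isomorphisms, as is clear from 1). The rotation in 2) commutes with $\sH$, because $s_i\Delta=\Delta s_{i^*}$ is a prefix of $\gamma$.

\subsection{Fixed loci of finite groups}
For the existence of fixed points of finite subgroups of cluster modular groups, see T.~Ishibashi \cite{Ish}. We also need connectedness, so we give a proof.

\begin{lemma}\label{l:conn}
Let $\Gamma$ be a finite group of cluster automorphisms of $\calX_\beta$. Then the fixed locus of $\Gamma$ in $\calX_{\beta,>0}$ is a non-empty connected manifold. In particular, the character of $\Gamma$ on the tangent space is the same at all its points.
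\end{lemma}

\begin{proof}
Fix a cluster $(y_i)$. Since there is a reddening sequence, the theta functions of \cite{GHKK} give functions $\vartheta_i^\pm$ that are Laurent polynomials with non-negative coefficients in every cluster, and such that $\vartheta_i^\pm$ contains the monomial $y_i^{\pm1}$. Let $f$ be the sum of all the $\Gamma$-translates of all the $\vartheta_i^\pm$. In the coordinates $\log y_i$, the function $f$ is proper and strictly convex. It therefore has exactly one critical point, which is fixed by $\Gamma$.

Each component of the fixed locus is a closed submanifold, so $f$ has a minimum on it. At such a minimum the covector $df$ is $\Gamma$-invariant and vanishes on the invariant vectors, so $df=0$. Hence there is only one component. Characters of a finite group cannot vary continuously, which gives the last claim.
\end{proof}

\subsection{Non-negative tuples of flags}
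Consider a cyclically ordered tuple of at least three flags, with a chosen member $B_\infty$. The tuple is in \emph{standard form} if $B_\infty=B_+$ and the other members, read in order after $B_\infty$, are $g_1\cdot B_-,\dots,g_k\cdot B_-$, where $g_j\in U$ and all the \emph{steps} $g_j^{-1}g_{j+1}$ lie in $U_{\ge0}$. Acting by $U$, we can make any one $g_j$ equal to $1$.

A tuple is \emph{positive} if it is $G$-conjugate to a standard form whose steps lie in $U_{>0}$. By Fock and Goncharov \cite[Theorem 1.2]{FG}, this does not depend on the choice of $B_\infty$. We call a tuple \emph{non-negative} if it is a limit of positive tuples. Non-negativity is preserved by cyclic shifts, by $G$, by diagram automorphisms, and by deleting members.

\begin{lemma}\label{l:nonneg}
1) If $B_\infty$ is opposite to its two neighbours, then the tuple is non-negative if and only if it is conjugate to a standard form.

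2) Let $B,B'$ be consecutive members of a non-negative tuple, and suppose that they are opposite. Then the tuple stays non-negative when we insert between them the flags determined by a reduced factorization of $w_0$.

3) Let $B,B'$ be consecutive members of a non-negative tuple, and let $B_\infty$ be a member such that $B,B',B_\infty$ are pairwise opposite. If $(B,C_1,\dots,C_r,B',B_\infty)$ is non-negative, then the first tuple stays non-negative when we insert $C_1,\dots,C_r$ between $B$ and $B'$.
\end{lemma}

\begin{proof}
1) Standard forms are non-negative, since $U_{>0}$ is dense in $U_{\ge0}$. Conversely, approximate the tuple by positive ones. Opposite pairs form one open $G$-orbit, so we may assume that $B_\infty=B_+$, and that the next member is $B_-$, in all these tuples. Each approximating tuple is then a standard form translated by an element of the compact part of $T$. After passing to a subsequence these elements converge, and we may absorb them.

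The product of all the steps converges in $U$, because the last member is opposite to $B_+$. The homomorphism $U\to\CC$ sending each $x_i(t)$ to $t$ is non-negative and proper on $U_{\ge0}$. So the individual steps are bounded, and they converge along a subsequence.

2) The inserted flags depend continuously on the opposite pair $(B,B')$, so it suffices to treat a positive tuple. In that case the step from $B$ to $B'$ lies in $U_{>0}$ and factors in $U_{\ge0}$ along the given factorization of $w_0$. Now apply 1).

3) As in 1), each of the two tuples is, after conjugation, a limit of positive standard forms with $B=B_-$ and $B_\infty=B_+$. In both cases the limit of $B'$ lies in $U_{>0}\cdot B_-$. An element of $T$ that moves a point of $U_{>0}$ into $U_{>0}$ lies in the positive part of $T$. So we can use the same conjugation for both tuples.

Let $u^{(k)}\cdot B_-$ and $v^{(k)}\cdot B_-$ be the two approximations of $B'$. In the first approximating tuple, replace the step $u^{(k)}$ by the steps of the second one. This moves the later members by $v^{(k)}(u^{(k)})^{-1}$, which tends to $1$. The resulting tuples are positive and converge to the required one.
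\end{proof}

\section{Fixed points of rotations}

\subsection{Rotation data}
Let $\delta$ be a positive braid and let $\varsigma\in\{1,*\}$. Put $\delta^{(k)}=\delta\,\varsigma(\delta)\cdots\varsigma^{k-1}(\delta)$.

\begin{definition}\label{d:datum}
A \emph{rotation datum} consists of $\delta$, $\varsigma$, an integer $N$ with $\varsigma^N=1$, and a subgroup $\Sigma\subset\{1,*\}$ that fixes $\delta$. We require that for some $a\ge1$ one of the following holds:

(i) $\delta^{(a)}=\Delta$, $N>2a$, and $\delta^{(N-2a)}$ has full support;

(ii) $\Delta$ divides $\delta^{(a)}$, and $N\ge4a$.\hfill$\diamond$
\end{definition}

Fix a rotation datum and put $\gamma=\delta^{(N)}$. Then $\gamma=\beta\Delta^2$, where $\beta$ has full support and begins with $\delta^{(N-2a)}$. A closed chain $C$ of type $\gamma$ consists of segments $C_j\in O(\varsigma^j(\delta))$, for $j\in\ZZ/N$. From now on $B_j$ denotes the first flag of $C_j$. We call $(B_j)_{j\in\ZZ/N}$ the \emph{vertices} of $C$.

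The map $R=\varsigma\circ r_\delta$ satisfies $R^N=1$. So the group $\Gamma=\ZZ/N\times\Sigma$ acts on $\calC(\gamma)$, with $(k,\tau)$ acting as $R^k\tau$. By Theorem \ref{t:SW}, it acts on $\calX_\beta$ by cluster automorphisms.

Suppose that the class of a positive chain $C$ is fixed by $\Gamma$. Since $C$ has trivial stabilizer in $G$, for each $\phi=(k,\tau)$ there is a unique automorphism $\theta_\phi$ of $G$, in the outer class of $\varsigma^k\tau$, such that
\begin{equation}\label{eq:hol}
\theta_\phi(C_{j+k})=C_j\qquad(j\in\ZZ/N).
\end{equation}
By uniqueness, $\theta:\Gamma\to{\rm Aut}(G)$ is a homomorphism. We call it the \emph{holonomy} of $C$.

\begin{lemma}\label{l:vertices}
The vertices of a positive chain form a non-negative tuple. Moreover, there are integers $1\le b<c<N$ such that $B_c$ is opposite to $B_0$ and $B_b$, and the relative position of $B_0$ and $B_b$ has full support.
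\end{lemma}

\begin{proof}
Choose any word for $\beta$ and reduced words for the two factors $\Delta$. By \eqref{eq:lusztig} and Lemma \ref{l:nonneg}, 1) and 2), all the flags of the chain form a non-negative tuple.

In case (i), this tuple contains the vertices if the words are suitably chosen. We can take $b=N-2a$ and $c=N-a$.

In case (ii), write $\gamma=\delta^{(N-2a)}\kappa$ with $\kappa=\kappa'\Delta^2$. For a suitable word, the tuple above contains $B_0,\dots,B_{N-2a}$. Any two of these whose indices differ by at least $a$ are opposite, because the Demazure product of the braid between them is $w_0$. So we can take $b=a$ and $c=2a$.

It remains to insert the vertices that lie in the segment $\kappa$. The flags of this segment, for the word $\kappa'\Delta\Delta$, form a non-negative tuple together with $B_a$. The flag $B_a$ is opposite to both ends of the segment. By Lemma \ref{l:nonneg}, 1), the segment is conjugate to a chain \eqref{eq:lusztig} with positive parameters and with $B_a=B_+$. This property does not depend on the word of $\kappa$. Hence $(B_{N-2a},\dots,B_{N-1},B_0,B_a)$ is non-negative. Lemma \ref{l:nonneg}, 3), now inserts $B_{N-2a+1},\dots,B_{N-1}$ into $(B_0,\dots,B_{N-2a})$.
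\end{proof}

\subsection{Equivariant smoothing}
Let $O_w\subset\calB\times\calB$ be the orbit of pairs in relative position $w$.

\begin{lemma}\label{l:transverse}
Let $u\in U\cap B_-wB_-$ with $w\ne w_0$, and let $X=\sum t_ie_i$ with all $t_i\neq0$. Then the curve $s\mapsto(B_-,\,e^{sX}u\cdot B_-)$ is not tangent to $O_w$ at $s=0$.
\end{lemma}

\begin{proof}
Choose $i$ with $s_iw>w$. In the fundamental representation of highest weight $\omega_i$ of the simply connected cover of $G$, let $v^*$ be the coefficient of the highest weight vector. Let $v_\mu$ be an extremal vector of weight $\mu=w^{-1}s_i\omega_i$. Put $f(u')=\langle v^*,u'v_\mu\rangle$ for $u'\in U$.

The line of $v^*$ is stable under $B_-$, and $\mu=w^{-1}\omega_i-w^{-1}\alpha_i$ is strictly lower than $w^{-1}\omega_i$. So $f$ vanishes on $U\cap B_-wB_-$. It vanishes nowhere on $U\cap B_-s_iwB_-$.

We have $v^*e_i^2=0$, so $f(x_i(s)u)$ is affine in $s$. It is zero at $s=0$, and it is non-zero for $s\ne0$, since then $x_i(s)u\in B_-s_iwB_-$. Thus $\langle v^*,e_iuv_\mu\rangle\ne0$. For $j\ne i$ we have $v^*e_j=0$. The derivative of $f(e^{sX}u)$ at $s=0$ is therefore non-zero.
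\end{proof}

\begin{proposition}\label{p:smooth}
Let $C$ be a positive chain whose class is fixed by $\Gamma$, with holonomy $\theta$. Then there is a positive tuple $(B'_j)_{j\in\ZZ/N}$ such that $\theta_\phi(B'_{j+k})=B'_j$ for all $j$ and all $\phi=(k,\tau)\in\Gamma$.
\end{proposition}

\begin{proof}
Take $b$ and $c$ from Lemma \ref{l:vertices}. Consider tuples $y=(B_j)\in\calB^N$ in which $B_{j+c}$ is opposite to $B_j$, $B_{j+1}$ and $B_{j+b}$ for all $j$. For such a tuple, write $B_{j+b}=u\cdot B_j$ with $u$ in the unipotent radical of $B_{j+c}$. Let $X_j(y)\in\g$ be the component of $\log u$ along the simple root spaces of $B_{j+c}$ with respect to the torus $B_j\cap B_{j+c}$.

Let $\Omega$ be the open set of those tuples for which every $X_j(y)$ has a non-zero component in each simple root space. The tuple $y_0$ of vertices of $C$ lies in $\Omega$. For $j=0$ the conditions follow from Lemma \ref{l:vertices} and from Lemma \ref{l:nonneg}, 1), applied to the flags $B_0,B_1,B_b,B_c$. For the other $j$ they follow from \eqref{eq:hol}.

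Let $\xi_j$ be the holomorphic vector field on $\Omega$ that moves $B_{j+1},\dots,B_{j+c-1}$ by $X_j(y)$ and fixes the other members. Put $\xi=\sum_j\xi_j$. Let $y(t)$, for small real $t\ge0$, be the integral curve of $\xi$ through $y_0$. We check three properties of $y(t)$.

\emph{Symmetry.} The field $\xi$ is invariant under automorphisms of $G$ and under cyclic shifts. So $y(t)$ has all the symmetries of $y_0$. In particular $\theta_\phi(B_{j+k}(t))=B_j(t)$.

\emph{Non-negativity.} Let $E_j^t(y)$ be obtained from $y$ by applying $\exp(tX_j(y))$ to $B_{j+1},\dots,B_{j+c-1}$. Suppose that $y$ is positive, and put it in standard form with $B_{j+c}=B_+$ and $B_j=B_-$. Then $X_j(y)\in\sum_i\RR_{>0}e_i$. The map $E_j^t$ multiplies the step from $B_j$ to $B_{j+1}$ on the left by $\exp(tX_j(y))$ and leaves the other steps unchanged. So $E_j^t(y)$ is positive for $t\geq0$. By continuity, $E^t_j$ preserves non-negativity on $\Omega$. Now $y(t)$ is the limit, as $M\to\infty$, of $(E_1^{t/M}\circ\cdots\circ E_N^{t/M})^M(y_0)$. It is therefore non-negative.

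\emph{General position.} Fix $j$. The curve $y(t)$ is analytic, so the pair $(B_j(t),B_{j+1}(t))$ lies in a single orbit $O_w$ for all small $t>0$. At these points $\xi$ is tangent to the condition $(B_j,B_{j+1})\in O_w$.

For $j'\ne j$, the field $\xi_{j'}$ moves this pair by one element of $\g$, so it is tangent to the same condition. This is clear if $\xi_{j'}$ moves both flags or neither. In the remaining case $j+1=j'+c$, and it holds because $X_{j'}$ fixes $B_{j'+c}$. Hence $\xi_j$ is also tangent. Conjugating $(B_j,B_{j+c})$ to $(B_-,B_+)$ and applying Lemma \ref{l:transverse}, we get $w=w_0$.

Thus for small $t>0$ the tuple $y(t)$ is non-negative, and its consecutive members are opposite. By Lemma \ref{l:nonneg}, 1), it is positive.
\end{proof}

\begin{theorem}\label{t:principal}
The holonomy of any $\Gamma$-fixed point of $\calX_{\beta,>0}$ is $G$-conjugate to the homomorphism
\[
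(k,\tau)\longmapsto\Ad\big(e^{2\pi\ii k\rho/N}\big)\circ\varsigma^k\tau .
\]
\end{theorem}

\begin{proof}
Since $N\ge3$, the data $(\Delta,\varsigma,N,\Sigma)$ form a rotation datum of type (i) with $a=1$. Its positive chains are the positive $N$-tuples. By Proposition \ref{p:smooth}, the given holonomy is the holonomy of a $\Gamma$-fixed point for this datum.

By Lemma \ref{l:conn}, these fixed points form a connected set. The holonomy varies continuously with the chain, and nearby homomorphisms from a finite group to ${\rm Aut}(G)$ are $G$-conjugate. So it suffices to compute the holonomy at one fixed point.

Put $e=\sum_ie_i$. The principal $PGL_2\subset G$ containing $\exp(te)$ has the orbit
\[
\mathbb P^1=\{\exp(te)\cdot B_-:t\in\CC\}\cup\{B_+\}\subset\calB .
\]
Diagram automorphisms fix this $PGL_2$ and this $\mathbb P^1$ pointwise. The vertices of a regular $N$-gon in $\mathbb{RP}^1$ form a positive tuple, because $\exp(te)\in U_{>0}$ for $t>0$. They are permuted cyclically by a rotation that is conjugate in $PGL_2(\CC)$ to $e^{2\pi\ii\rho/N}$. This tuple has the stated holonomy.
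\end{proof}

\subsection{The linearization}
By Kostant \cite{Kos}, the principal $PGL_2$ decomposes $\g$ into irreducible summands of dimensions $2m_i+1$, whose zero weight spaces span $\t$. The element $w_0$ acts on the zero weight space of the $i$th summand by $(-1)^{m_i}$. So $*$ acts on that summand by $(-1)^{d_i}$. For $\tau\in\{1,*\}$, let $\epsilon_i(\tau)$ be the sign by which $\tau$ acts on the $i$th summand.

\begin{proposition}\label{p:trace}
Let ${\bf b}\in\calX_{\beta,>0}$ be fixed by $\Gamma$, and let $\phi=(k,\tau)\in\Gamma$. If $k\neq0$ in $\ZZ/N$, then
\begin{equation}\label{eq:tr1}
\tr(d_{\bf b}\phi)=-\sum_{i=1}^n\epsilon_i(\varsigma^k\tau)\sum_{j=-m_i}^{m_i}e^{2\pi\ii jk/N}.
\end{equation}
If $k=0$ and the datum is of type (i), then
\begin{equation}\label{eq:tr0}
\tr(d_{\bf b}\phi)=\sum_{i=1}^n\epsilon_i(\tau)\Big(\frac{N-2a}{a}\,m_i-1\Big).
\end{equation}
\end{proposition}

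\begin{proof}
We work with complexified tangent spaces. Let $C$ represent ${\bf b}$. Let $\phi$ act on chains by shifting the segments by $k$ and applying $\theta_\phi$. This action fixes $C$ and induces the given action on $\calX_\beta$. As representations of $\Gamma$ we have $T_{\bf b}\calX_\beta=T_C\,\calC(\gamma)/\g$, where $\Gamma$ acts on $\g$ through $\theta$.

The scheme $\calC(\gamma)$ is a cyclic fibre product, so there is an exact sequence
\[
0\longrightarrow T_C\,\calC(\gamma)\longrightarrow\bigoplus_{j\in\ZZ/N}T_{C_j}O(\varsigma^j(\delta))\longrightarrow\bigoplus_{j\in\ZZ/N}T_{B_j}\calB\longrightarrow0 .
\]
The last map is onto because $\calC(\gamma)$ is smooth of dimension $N\ell(\delta)$. Let $\calF_j$ be the tangent space at $C_j$ to the variety of segments starting at $B_j$. In the representation ring of $\Gamma$ we obtain
\[
[T_{\bf b}\calX_\beta]=\Big[\bigoplus_{j\in\ZZ/N}\calF_j\Big]-[\g].
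\]
If $k\ne0$, then $\phi$ moves every summand $\calF_j$, so its trace on the direct sum is zero. Formula \eqref{eq:tr1} now follows from Theorem \ref{t:principal}.

Let $k=0$ in type (i). Since $\Gamma$ is abelian, $\phi$ has the same trace on every $\calF_j$. The segments $C_0,\dots,C_{a-1}$ form a chain of type $\Delta$, which is determined by its opposite ends $B_0$ and $B_a$. So $\calF_0\oplus\dots\oplus\calF_{a-1}\cong T_{B_a}\calB$ as representations of $\Sigma$.

The involution $\theta_\phi$ preserves both $B_0$ and $B_a$. Its trace on the Lie algebra of $B_0\cap B_a$ is $\tr(\tau|\t)=\sum\epsilon_i(\tau)$, and its traces on the two nilradicals are equal. Its trace on $\g$ is $\sum\epsilon_i(\tau)(2m_i+1)$. Hence its trace on $T_{B_a}\calB$ is $\sum\epsilon_i(\tau)m_i$. Therefore
\[
\tr(d_{\bf b}\phi)=\frac Na\sum_i\epsilon_i(\tau)m_i-\sum_i\epsilon_i(\tau)(2m_i+1),
\]
which is \eqref{eq:tr0}.
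\end{proof}

\section{Cluster exponents of periodic braids}\label{s:periodic}

\subsection{Roots of the half twist}
An integer $q\geq1$ is \emph{regular} if some $w\in W$ has an eigenvector $v\in\t$ with eigenvalue $e^{2\pi\ii/q}$ on which no root vanishes. We use two known facts.

First, $\Delta^2$ has a $q$th root in the braid group exactly when $q$ is regular, and all such roots are conjugate \cite[Theorem 12.4]{Bes}.

Second, the eigenvalues of $w$ as above are the numbers $e^{-2\pi\ii m_i/q}$ \cite[Theorem 4.2]{Spr}. Since $w$ is real, for every $\nu\in\frac1q\ZZ$ we have
\begin{equation}\label{eq:sym}
\big(\{m_i\nu\}\big)_{1\le i\le n}=\big(\{-m_i\nu\}\big)_{1\le i\le n}\quad\text{as multisets.}
\end{equation}

The next lemma is due to Brou\'e and Michel \cite{BM}. We recall the argument.

\begin{lemma}\label{l:root}
Let $q$ be regular. Put $(a,\varsigma)=(q/2,1)$ if $q$ is even, and $(a,\varsigma)=(q,*)$ if $q$ is odd. Then there is a positive braid $\delta$ with $\delta^{(a)}=\Delta$.
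\end{lemma}

\begin{proof}
Take $w$ and $v$ as above. Put $\eta=w$ if $q$ is even, and $\eta=-w^{(q+1)/2}$ if $q$ is odd. Then $\eta v=e^{\pi\ii/a}v$, and $\eta=x\varsigma$ with $x\in W$.

After rescaling $v$ and conjugating by $W$, we may assume that ${\rm Re}(v)$ lies in the open dominant chamber $\sf C$. Each root changes sign exactly once along the path ${\rm Re}(e^{\pi\ii t}v)$, $0\le t\le1$. This path passes through the chambers ${\sf C},\eta{\sf C},\dots,\eta^a{\sf C}=-{\sf C}$ at the times $t=j/a$. So $w_0=x\,\varsigma(x)\cdots\varsigma^{a-1}(x)$ is a reduced factorization. We take for $\delta$ the positive lift of $x$.
\end{proof}

With this $\delta$, put ${\bf w}=\delta$ if $q$ is even, and ${\bf w}=\delta^{(2)}$ if $q$ is odd. Then ${\bf w}^q=\Delta^2$.

\begin{lemma}\label{l:cyclic}
Two conjugate periodic positive braids are related by a sequence of moves $s_i\beta'\mapsto\beta's_i$.
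\end{lemma}

\begin{proof}
Let $\beta\alpha=\alpha\beta_1$ with $\beta,\beta_1$ periodic and positive. Multiplying $\alpha$ by a power of $\Delta^2$, we may assume that $\alpha$ is positive. By induction on $\ell(\alpha)$, it suffices to show that if $\alpha\ne1$, then $\alpha$ and $\beta$ have a common left divisor $s_i$.

Let $\alpha_k$ be the greatest common left divisor of $\alpha$ and $\beta^k$. Since $\alpha$ divides $\beta\alpha$, the braid $\alpha_{k+1}$ divides $\beta\alpha_k$. If $\alpha_1=1$, it follows by induction that $\alpha_k=1$ for all $k$. But $\alpha_k=\alpha$ for large $k$, because $\beta$ is periodic.
\end{proof}

\subsection{Proofs of Theorem A and Theorem B}
Write $\nu=p/q$ in lowest terms. The central element $\Delta^{2p}$ and the element $\beta^q$ have a common power, and the braid group is torsion free. So $\beta^q=\Delta^{2p}$. Choose integers $u,v$ with $up+vq=1$. Then $\beta^u\Delta^{2v}$ is a $q$th root of $\Delta^2$ whose $p$th power is $\beta$. Hence $q$ is regular and $\beta$ is conjugate to ${\bf w}^p$. By Lemma \ref{l:cyclic} and Theorem \ref{t:SW}, we may assume that $\beta={\bf w}^p$.

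Take $\delta,a,\varsigma$ from Lemma \ref{l:root}, and put $N=2a(1+\nu)$. Then $\beta=\delta^{(N-2a)}$.
\begin{itemize}
\item If $q$ is even, then $\delta$ commutes with $\Delta=\delta^a$, so $*$ fixes $\delta$. We take $\Sigma=\{1,*\}$, and then $\sH=R^a\circ*$.
\item If $q$ is odd, then $a$ is odd and $N$ is even. We take $\Sigma=\{1\}$, and then $\sH=R^a$.
\end{itemize}
In both cases we have a rotation datum of type (i), and $\sH$ lies in $\Gamma$.

By Lemma \ref{l:conn}, the fixed locus of $\sH$ is connected, and it contains a point ${\bf b}$ fixed by all of $\Gamma$. The characteristic polynomial of the linearization and the conjugacy class of the holonomy are constant on this locus, so we may compute them at ${\bf b}$. Since $a/N=1/(2+2\nu)$, Theorem \ref{t:principal} gives the holonomy stated in Theorem A. The dimension of the fixed locus is the multiplicity of the eigenvalue $1$. So the rest of Theorem A follows from Theorem B.

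To prove Theorem B, it suffices to show for every $k\in\ZZ$ that
\begin{equation}\label{eq:goal}
\tr(d_{\bf b}\sH^k)=\sum_{\lambda\in\Sp(\nu)}\big(-e^{\pi\ii\lambda}\big)^k .
\end{equation}
Put $\mu_i=m_i\nu$ and $\epsilon_i=(-1)^{kd_i}$. For real $s$ write $z^s=e^{\pi\ii ks/(1+\nu)}$. Then
\begin{equation}\label{eq:eps}
\epsilon_i=(-1)^kz^{m_i+\mu_i}=(-1)^kz^{-m_i-\mu_i}.
\end{equation}
So the term of \eqref{eq:goal} belonging to $\lambda=\mp(\mu_i-j)/(1+\nu)$ is $\epsilon_iz^{\pm(m_i+j)}$. The right-hand side of \eqref{eq:goal} is therefore
\[
S=\sum_{i=1}^n\epsilon_i\Big(\sum_{j=1}^{\lfloor\mu_i\rfloor}z^{m_i+j}+\sum_{j=1}^{\lceil\mu_i\rceil-1}z^{-m_i-j}\Big).
\]

Suppose first that $z\neq1$, that is, $ka\not\equiv0\pmod N$. By \eqref{eq:tr1}, \eqref{eq:eps} and \eqref{eq:sym},
\begin{align*}
S-\tr(d_{\bf b}\sH^k)&=\sum_{i=1}^n\epsilon_i\sum_{j=1-m_i-\lceil\mu_i\rceil}^{m_i+\lfloor\mu_i\rfloor}z^j\\
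&=\frac{(-1)^kz}{z-1}\sum_{i=1}^n\big(z^{-\{\mu_i\}}-z^{-\{-\mu_i\}}\big)=0 .
\end{align*}

Suppose now that $z=1$. Then $\sH^k$ is the element $*^k$ of $\Sigma$; note that $k$ is even if $q$ is odd. By \eqref{eq:tr0}, its trace is $\sum_i\epsilon_i(2\mu_i-1)$. Hence
\[
S-\tr(d_{\bf b}\sH^k)=\sum_{i=1}^n\epsilon_i\big(\{-\mu_i\}-\{\mu_i\}\big).
\]
In this case \eqref{eq:eps} reads $\epsilon_i=(-1)^kz^{\{\mu_i\}}=(-1)^kz^{\{-\mu_i\}}$. So the last sum vanishes by \eqref{eq:sym}. This proves \eqref{eq:goal}, and with it Theorems A and B.\hfill$\square$

\subsection{Proof of Theorem C}
If $\Delta$ divides $\delta^a$ and $N\ge4a$, we use the rotation datum $(\delta,1,N,\{1\})$, which is of type (ii).

If $\delta^q=\Delta^2$, then $\delta$ is conjugate to ${\bf w}$. A move $s_i\delta'\mapsto\delta's_i$ induces a cluster isomorphism that intertwines the two rotations. So by Lemma \ref{l:cyclic} we may assume that $\delta={\bf w}$. We then use the type (i) datum given by Lemma \ref{l:root}. For even $q$ it has $N$ segments and $r_\delta=R$. For odd $q$ it has $2N$ segments and $r_\delta=R^2$.

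In all cases Lemma \ref{l:conn} gives fixed points, and it lets us compute at a point fixed by $\Gamma$. By \eqref{eq:tr1}, the linearization of $r_\delta^k$ has trace $-\tr(\Ad\,\zeta^{k\rho}|\g)$ when $N\nmid k$. The dimension of $\calX_\beta$ is $N\ell(\delta)-\dim\g$. So as a representation of $\ZZ/N$, the tangent space is $\ell(\delta)$ times the regular representation minus $\g$, on which the generator acts by $\Ad\,\zeta^\rho$. This is the stated formula.\hfill$\square$

\subsection{Plane curves and examples}
\begin{proof}[Proof of Corollary D]
Here $G=PGL_r$ and $m_i=i$. In both cases $w_y=1/r$ and $w_x=1/(r\nu)$. By \cite{Ste}, the spectrum of $f$ consists of the numbers $(j+1)w_x+(j'+1)w_y-1$, where $x^jy^{j'}$ runs through a monomial basis of the Jacobian algebra. It is symmetric about $0$.

The Jacobian ideal is generated in the weights $1-w_x$ and $1-w_y$. So every monomial of weight at most $1-w_x-w_y$ belongs to the basis, and these monomials give all the spectral numbers that are at most $0$. They are the monomials $x^{j-1}y^{r-1-i}$ with $1\le i\le r-1$ and $1\le j\le i\nu$. The corresponding spectral numbers are
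\[
-\frac{i\nu-j}{r\nu}=-(w_x+w_y)\,\frac{i\nu-j}{1+\nu}.
\]
Hence the spectrum of $f$ is $(w_x+w_y)\Sp(\nu)$, and Theorem B applies.
\end{proof}

\begin{example}
For ${\rm Gr}(3,9)$ we have $G=PGL_3$ and $\nu=2$. The spectrum is
\[
0,\ 0,\ \pm\tfrac13,\ \pm\tfrac13,\ \pm\tfrac23,\ \pm1 .
\]
It contains two odd integers, so the positive fixed points of $\DT$ form a surface. Thus the uniqueness of the fixed point in finite type does not extend to all periodic DT transformations. Theorem A says exactly when it holds for braids.\hfill$\diamond$
\end{example}

\begin{example}
Let $G$ be of type $E_8$, and let $\beta$ be a positive twelfth root of $\Delta^2$. This braid is not conjugate to a power of a Coxeter element. The variety $\calX_\beta$ has dimension $12$, and
\[
\Sp(\tfrac1{12})=\big\{\pm\tfrac1{13},\ \pm\tfrac5{13},\ \pm\tfrac5{13},\ \pm\tfrac7{13},\ \pm\tfrac{11}{13},\ \pm\tfrac{17}{13}\big\}.
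\]
So $\DT$ has a unique positive fixed point. Its cluster exponents with respect to the period $13$ are $1,2,3,4,4,6,7,9,9,10,11,12$.\hfill$\diamond$
\end{example}

\end{document}
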